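\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\MS}[2]{\mathsf{MS}(#1,#2)}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\APX}{\mathsf{APX}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\mycase}[1]{\smallskip\noindent\underline{Case~#1:}}

\title{A Complexity Dichotomy for the Minimum Spanner Problem\\
in Graphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimum $t$-spanner problem we are given an unweighted graph, and we look
for a spanning subgraph with the fewest edges in which no distance grows by a
factor larger than $t$. In 1994 Cai and Keil began to classify the complexity of
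this problem by the stretch $t$ and the maximum degree $\Delta$ of the input.
After improvements by Kobayashi and by G\'omez, Miyazawa and Wakabayashi, the pairs
$(t,\Delta)=(2,5)$, $(2,6)$, $(3,4)$ and $(4,3)$ remained open.

We settle all four. The problem is $\NP$-hard for $(2,6)$ and $(3,4)$, even in
planar graphs, and it is solvable in linear time for $(2,5)$ and $(4,3)$. This
completes the classification. For fixed $t\ge2$ and $\Delta\ge3$, the problem is
solvable in linear time if $(t-1)(\Delta-2)<4$, that is, if some Platonic solid
has $\Delta$ faces of length $t+1$ around each vertex. In all other cases it is
$\APX$-hard, and $\NP$-hard in planar graphs.
\end{abstract}

%======================================================================
\section{Introduction}
\label{sec:intro}

Many network algorithms begin by discarding as many links as they can while
keeping all distances approximately intact. The standard formalization of this
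step is the notion of a spanner. A spanning subgraph $H$ of a graph $G$ is a
\emph{$t$-spanner} if the distance between any two vertices in $H$ is at most
$t$ times their distance in $G$. The \emph{minimum $t$-spanner problem} asks for a
$t$-spanner with the smallest number of edges.

Spanners were introduced by Peleg and Ullman~\cite{PU}, who used them to build
synchronizers, and by Peleg and Sch\"affer~\cite{PS}, who proved that the minimum
$2$-spanner problem is $\NP$-hard. Cai~\cite{Cai} extended the hardness to every
$t\ge2$. In planar graphs the problem was shown to be $\NP$-hard by Brandes and
Handke~\cite{BH} for $t\ge5$, and by Kobayashi~\cite{Kob} for $t\in\{2,3,4\}$.

This paper is about graphs of bounded degree. For fixed integers $t\ge2$ and
$\Delta\ge3$, let $\MS{t}{\Delta}$ denote the minimum $t$-spanner problem in graphs
of maximum degree at most $\Delta$. (For $t=1$ or $\Delta\le2$ it is trivial.)
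Cai and Keil~\cite{CK} gave a linear-time algorithm for $\MS{2}{4}$ and proved that
$\MS{t}{9}$ is $\NP$-hard for all $t\ge2$, leaving the degrees in between open.
Kobayashi~\cite{Kob} lowered the degree needed for hardness. G\'omez, Miyazawa and
Wakabayashi~\cite{GMW22,GMW23} then showed that $\MS{3}{3}$ is solvable in
polynomial time, and that $\MS{2}{7}$, $\MS{3}{5}$, $\MS{4}{4}$, and $\MS{t}{3}$
for $t\ge5$ are $\NP$-hard. Very recently, Dehaleesan et al.~\cite{DMSST} proved
that $\MS{2}{7}$ is $\NP$-hard in unit disk graphs. To our knowledge these are the
best bounds to date. They leave four problems unclassified: $\MS{2}{5}$,
$\MS{2}{6}$, $\MS{3}{4}$ and $\MS{4}{3}$.

\heading{Our contributions}
We determine the complexity of all four problems. Two of them are hard.

\begin{theorem}\label{thm:hard}
$\MS{2}{6}$ and $\MS{3}{4}$ are $\APX$-hard, and they are $\NP$-hard in planar
graphs. The same holds for $\MS{4}{4}$, and for $\MS{t}{3}$ with any fixed $t\ge5$.
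\end{theorem}

The proof is in Section~\ref{sec:hard}. For the problems in the second sentence,
$\NP$-hardness was known~\cite{GMW22,GMW23}. We include them because the same
argument applies, and the classification then rests on no earlier result about
spanners. The other two problems are tractable.

\begin{theorem}\label{thm:five}
$\MS{2}{5}$ is solvable in linear time.
\end{theorem}

\begin{theorem}\label{thm:cubic}
$\MS{4}{3}$ is solvable in linear time, and so is $\MS{3}{3}$.
\end{theorem}

These theorems are proved in Sections~\ref{sec:five} and~\ref{sec:cubic}. Neither
assumes planarity. Together with Theorem~\ref{thm:hard} they cover every pair
$(t,\Delta)$; see Table~\ref{tab:results}.

\begin{corollary}\label{cor:dichotomy}
Fix integers $t\ge2$ and $\Delta\ge3$. If $(t-1)(\Delta-2)<4$, then
$\MS{t}{\Delta}$ is solvable in linear time. Otherwise it is $\APX$-hard, and it is
$\NP$-hard in planar graphs.
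\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|}\hline
 & $\Delta=3$ & $\Delta=4$ & $\Delta=5$ & $\Delta=6$ & $\Delta\ge7$\\ \hline\hline
$t=2$   & linear & linear & \textbf{linear} & \textbf{hard} & hard\\ \hline
$t=3$   & linear & \textbf{hard} & hard & hard & hard\\ \hline
$t=4$   & \textbf{linear} & hard & hard & hard & hard\\ \hline
$t\ge5$ & hard & hard & hard & hard & hard\\ \hline
\end{tabular}
\caption{The complexity of $\MS{t}{\Delta}$. The cases in bold were open.}
\label{tab:results}
\end{table}

The inequality $(t-1)(\Delta-2)<4$ says that $\{t+1,\Delta\}$ is the Schl\"afli
symbol of a Platonic solid, and the proofs show why it appears. An edge can be
deleted only if it lies on a cycle of length at most $t+1$. The real choices
concern those cycles whose every edge lies on a second such cycle. When the
inequality fails, these cycles can be glued into branching strips, locally as in a
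tiling of the plane, and the strips encode an arbitrary cubic graph. When it holds,
we show that each region formed by these cycles can be built up piece by piece
while only a bounded number of edges leave it. This gives bounded treewidth.

The restriction to these special cycles is essential. For example, the graph $M$
of Section~\ref{sec:triangles} has maximum degree $5$ and consists of triangles
glued along edges, yet its treewidth can be arbitrarily large.

\heading{Other related work}
In general graphs, minimum $2$-spanners can be approximated within a logarithmic
factor~\cite{KP}, and this is optimal unless $\mathsf{P}=\NP$~\cite{Kor}. For
$t\ge3$ there are much stronger lower bounds~\cite{DKR}. Dragan, Fomin and
Golovach~\cite{DFG} gave an approximation scheme for planar graphs, so the
$\APX$-hardness in Theorem~\ref{thm:hard} does not extend to them unless
$\mathsf{P}=\NP$. An approximation scheme for unit disk graphs and $t\ge4$ appears
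in~\cite{DMSST}. The problem is fixed-parameter tractable in $t$ and the number of
deleted edges~\cite{Kob}.

If the spanner must be a tree, the picture is different. Deciding whether a tree
$t$-spanner exists is $\NP$-complete for $t\ge4$~\cite{CC} and, by a recent result,
for $t=3$~\cite{CLSTW}. However, it takes polynomial time whenever both $t$ and
$\Delta$ are fixed~\cite{FGL}.

%======================================================================
\section{Preliminaries}
\label{sec:prelim}

\heading{Basic graph terminology}
Graphs are finite, simple and unweighted. We write $N(v)$ and $N[v]$ for the open
and closed neighborhood of $v$, and $G[S]$ for the subgraph induced by $S$. By
$d(S)$ we denote the number of edges with exactly one end in $S$. If $X$ is
disjoint from $S$, and $m$ edges of $G[S\cup X]$ have at least one end in $X$, then
\begin{equation}\label{eq:boundary}
d(S\cup X)-d(S)\;=\;\sum_{x\in X}\deg(x)\;-\;2m .
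\end{equation}

We use two elementary facts about treewidth.
\begin{enumerate}[label=(T\arabic*)]
\item Let $S_0\subset S_1\subset\dots\subset S_r$ be vertex sets with $|S_0|\le a$,
$|S_{i+1}\setminus S_i|\le a$ and $d(S_i)\le b$ for all $i$. Then $G[S_r]$ has
treewidth less than $a+b$. Indeed, it has a path decomposition whose first bag is
$S_0$, and whose later bags consist of $S_{i+1}\setminus S_i$ and the vertices of
$S_i$ with a neighbor outside $S_i$.
\item Let $H$ have bounded degree and bounded treewidth. Form a graph on $E(H)$ by
joining two edges if they share an end or have adjacent ends. This graph has
bounded treewidth: replace each bag $B$ of a tree decomposition of $H$ by the set
of edges with an end in $\bigcup_{v\in B}N[v]$.
\end{enumerate}

\heading{Short cycles}
Fix $t$. A cycle is \emph{short} if its length is at most $t+1$. To check that a
subgraph is a $t$-spanner, it suffices to check the distances between the ends of
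the deleted edges. So $G-F$ is a $t$-spanner exactly when each $e\in F$ lies on a
short cycle that contains no other edge of $F$. We then call $F$ \emph{removable},
and we fix one such cycle for each $e\in F$, called its \emph{witness}. Different
edges have different witnesses. The task is to find a largest removable set.

An edge is \emph{private} if it lies on exactly one short cycle. A short cycle is
\emph{free} if it has a private edge, and otherwise it is a \emph{core cycle}. The
edges of core cycles are the \emph{core edges}.

\heading{Guard sets}
A set $L$ of short cycles is a \emph{guard set} if every core cycle belongs to $L$
or shares an edge with a member of $L$. The next lemma adapts an idea of
Kobayashi~\cite{Kob}, who related spanners of a plane graph to dominating sets of
its dual.

\begin{lemma}\label{lem:guard}
Suppose that $G$ has $\nu$ short cycles and that each edge lies on at most two of
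them. Then $G$ has a removable set of size at least $\nu-k$ if and only if it has a
guard set of size at most $k$. Both conversions take polynomial time.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Let $F$ be removable, and let $L$ consist of the $\nu-|F|$ short
cycles that are not witnesses. A core cycle outside $L$ is the witness of some
$e\in F$, and $e$ lies on a second short cycle. That cycle contains $e$, so it is
not the witness of any other edge. Hence it belongs to $L$.

$(\Leftarrow)$ Let $L$ be a guard set. From each short cycle $C\notin L$ choose one
edge that is private or is shared with a member of $L$. This edge lies on no other
short cycle outside $L$. So we choose $\nu-|L|$ distinct edges, and each
$C\notin L$ contains exactly one of them. These edges form a removable set.
\end{proof}

\heading{The conflict graph}
The \emph{conflict graph} $\Gamma$ has the core edges of $G$ as its vertices. Two
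core edges are adjacent in $\Gamma$ if some short cycle, free or not, contains both.
Both of our algorithms are instances of the following lemma.

\begin{lemma}\label{lem:conflict}
For fixed $t$, $\Delta$ and $w$, problem $\MS{t}{\Delta}$ is solvable in linear time
on graphs whose conflict graph has treewidth at most $w$.
\end{lemma}

\begin{proof}
For a set $Y$ of core edges, let $f(Y)$ be $|Y|$ plus the number of free cycles with
no edge in $Y$. We first show that the largest size of a removable set equals the
maximum of $f(Y)$ over all removable sets $Y$ of core edges.

Let $Y$ be such a set. Add to it one private edge from each free cycle that has no
edge in $Y$. None of the added edges lies on a witness of an edge of $Y$, so we get
a removable set of size $f(Y)$. Conversely, let $F$ be removable and let $Y$ be the
set of its core edges. Then $Y$ is removable. The witnesses of the edges in
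$F\setminus Y$ are distinct free cycles with no edge in $Y$, so $|F|\le f(Y)$.

It remains to maximize $f$. Each edge lies on a bounded number of short cycles, so
$\Gamma$ has bounded degree and can be built in linear time. Introduce a Boolean
variable for each core edge, indicating membership in $Y$. The condition that $e$
is not in $Y$ or has a witness involves only the variables in $N_\Gamma[e]$. The
same is true of the contribution to $f$ of a free cycle through $e$. Free cycles
without core edges contribute a constant.

Compute a tree decomposition of $\Gamma$ of width at most $w$ in linear
time~\cite{Bod}, and replace each bag $B$ by $\bigcup_{e\in B}N_\Gamma[e]$. The
result is a tree decomposition of bounded width in which every constraint and every
term of $f$ has all its variables in one bag. Standard dynamic programming over the
assignments to the bags now finds an optimal $Y$ in linear time.
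\end{proof}

%======================================================================
\section{Hardness proof of $\MS{t}{\Delta}$ for $(t-1)(\Delta-2)\ge4$}
\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. We reduce from
\textsc{Dominating Set} and \textsc{Vertex Cover} in cubic graphs. Both problems
are $\APX$-hard in cubic graphs~\cite{AK} and $\NP$-hard in planar cubic
graphs~\cite{KYK,Moh}. There are three constructions, with the following parameters.

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
stretch & source problem & $p$ & $\lambda$ & $\mu$ & maximum degree\\ \hline\hline
$t=2$         & \textsc{Dominating Set} & $3$   & $6$ & $2$ & $6$\\ \hline
$t\in\{3,4\}$ & \textsc{Vertex Cover}   & $4$   & $5$ & $1$ & $4$\\ \hline
$t\ge5$       & \textsc{Dominating Set} & $t+1$ & $3$ & $1$ & $3$\\ \hline
\end{tabular}
\end{center}

Let $D_0$ be the given cubic graph, whose vertices we call \emph{nodes}. Fix a
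cyclic order of the edges at each node, taken from a plane embedding if $D_0$ is
planar. Let $D$ be obtained by subdividing every edge of $D_0$ with $\lambda$ new
nodes. Some nodes of $D$ are \emph{demand nodes}. For \textsc{Dominating Set} these
are all the nodes. For \textsc{Vertex Cover} they are the first, third and fifth
new node on each edge of $D_0$.

For each node $x$ of $D$ take an oriented cycle $C_x$ of length $p$, called a
\emph{tile}. For each edge $xy$ of $D$, identify an edge of $C_x$ with an edge of
$C_y$ so that their orientations are opposite. A tile uses different edges for
different neighbors, in the given cyclic order; the exact edges are specified
later. Call the resulting undirected graph $M$. The tiles of the nodes of $D_0$ are
\emph{branch tiles}, and the $\lambda$ tiles along an edge of $D_0$ form a
\emph{leg}. An edge of $M$ that lies on only one tile is a \emph{boundary edge}. If
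$D_0$ is planar, then $M$ has a plane embedding in which every tile bounds a face.

\begin{claim}\label{cl:tiles}
Suppose that within each leg, the two edges shared with branch tiles are at
distance more than $(t+1)/2$. Then the short cycles of $M$ are exactly the tiles.
\end{claim}

\begin{proof}
By the assumption, a short cycle meets at most one branch tile. So it lies in the
union of one branch tile and its three legs. This union is an outerplanar graph
made of $p$-gons glued along edges in a tree pattern. Each of its cycles encloses
some $k\ge1$ tiles and has length $k(p-2)+2$. Since $p\le t+1<2p-2$, the cycle is
short exactly when $k=1$.
\end{proof}

The output graph $G$ is obtained from $M$ by attaching further short cycles, called
\emph{flaps}, along boundary edges. It will have linear size, it will be planar
whenever $D_0$ is, and it will have these properties.
\begin{enumerate}[label=(P\arabic*)]
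\item The short cycles of $G$ are the tiles and the flaps. Each edge lies on at
most two of them.
\item Every flap is free. A tile $C_x$ is a core cycle if and only if $x$ is a
demand node.
\item For each flap there is a node $x$ such that all tiles sharing an edge with the
flap belong to nodes of $N_D[x]$.
\end{enumerate}
Let $\nu$ be the number of short cycles of $G$, and put
$\beta=|E(G)|-\nu+\mu|E(D_0)|$.

\begin{claim}\label{cl:equiv}
If (P1)--(P3) hold, then $D_0$ has a solution of size at most $k$ if and only if $G$
has a $t$-spanner with at most $\beta+k$ edges. Both conversions take polynomial
time.
\end{claim}

\begin{proof}
By (P1) and Lemma~\ref{lem:guard}, $G$ has such a spanner if and only if it has a
guard set of size at most $k+\mu|E(D_0)|$. By (P2) and (P3), each flap in a guard
set can be replaced by a tile. A guard set made of tiles is the same thing as a set
of nodes of $D$ that dominates all demand nodes.

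We now use two standard facts, both with polynomial-time conversions of solutions.
Subdividing an edge three times increases the domination number by exactly one, and
subdividing it twice increases the vertex cover number by exactly one. For
\textsc{Dominating Set} we have $\lambda=3\mu$, so the first fact gives the claim.

For \textsc{Vertex Cover}, let $D_1$ be $D_0$ with every edge subdivided twice. The
demand nodes of $D$ correspond to the edges of $D_1$, and the other nodes to the
vertices of $D_1$. No two demand nodes are adjacent, so a chosen demand node can be
replaced by a neighbor. After these replacements, dominating the demand nodes means
covering the edges of $D_1$. The second fact gives the claim.
\end{proof}

Claim~\ref{cl:equiv} gives $\NP$-hardness in planar graphs. Moreover,
$\beta=O(|V(D_0)|)$, while every dominating set and every vertex cover of $D_0$ has
at least $|V(D_0)|/4$ nodes. So the reduction is an L-reduction, which gives
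$\APX$-hardness. It remains to construct $G$ in each of the three cases.

\subsection{The construction for $t=2$ and $\Delta=6$}
\label{sec:triangles}

A leg has vertices $a_0,\dots,a_7$ and tiles $a_ia_{i+1}a_{i+2}$ for $0\le i\le5$.
Its end edges $a_0a_1$ and $a_6a_7$ are at distance $3$, so Claim~\ref{cl:tiles}
applies. Write each branch tile as $c_0c_1c_2$, with indices modulo $3$, and call
its vertices \emph{corners}. At one end of a leg we identify $(a_0,a_1)$ with a
pair $(c_i,c_{i+1})$. At the other end we identify $(a_7,a_6)$ with a pair
$(c_j,c_{j+1})$ of the other branch tile.

Each corner is then $a_0$ or $a_7$ in one leg, and $a_1$ or $a_6$ in another. So it
has degree $2+1+2=5$ in $M$. The vertices $a_2,\dots,a_5$ have degree $4$. The
boundary edges are the edges $a_ia_{i+2}$. Each vertex of $M$ is incident with two
of them, and none of them joins two corners. We attach flaps as follows.
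\begin{itemize}[label=$\circ$]
\item For each corner $c$, with boundary edges $cx$ and $cy$, add a vertex $z$
adjacent to $c$, $x$ and $y$. The triangles $zcx$ and $zcy$ are flaps.
\item For each boundary edge that contains no corner, add a vertex adjacent to both
of its ends. The new triangle is a flap.
\end{itemize}
A corner gains one edge and every other vertex of $M$ gains two, so the maximum
degree is $6$. The additions follow edge-disjoint pieces of the boundary, so they
preserve planarity.

No two new vertices are adjacent. In the first rule, $x$ and $y$ are inner vertices
of different legs, so they are not adjacent either. Thus the flaps are the only new
triangles. Each boundary edge lies on one tile and one flap, each edge $zc$ lies on
two flaps, and all other new edges are private. This gives (P1) and (P2). Each flap
shares an edge with only one tile, which gives (P3).

\subsection{The construction for $t\in\{3,4\}$ and $\Delta=4$}

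A leg is a ladder of five squares. Its end rungs are at distance $5$, so
Claim~\ref{cl:tiles} applies. The three legs at a branch tile $c_0c_1c_2c_3$ are
attached to the edges $c_0c_1$, $c_1c_2$ and $c_2c_3$. In $M$ the vertices $c_1$ and
$c_2$ of each branch tile have degree $4$, and all other vertices have degree $3$.
Call the tiles of demand nodes \emph{demand tiles}. We attach flaps as follows.
\begin{itemize}[label=$\circ$]
\item For each vertex $c$ of degree $4$, with boundary edges $cx$ and $cy$, add a
path $xzy$ through a new vertex $z$. The cycle $cxzy$ is a flap.
\item For each remaining boundary edge of a demand tile, join its ends by a new path
of length $3$. The resulting $4$-cycle is a flap.
\end{itemize}
Each vertex of degree $3$ in $M$ is an end of exactly one boundary edge of a demand
tile. So it gains one edge, while the vertices of degree $4$ gain none. Hence the
maximum degree is $4$ and the new paths are pairwise vertex-disjoint. As before,
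planarity is preserved.

Let $C$ be a cycle of length at most $5$ that is not in $M$. A cycle with two new
paths has length at least $6$, so $C$ consists of one new path and a path $Q$ in
$M$. If the new path has length $3$, then $Q$ has length at most $2$ and joins
adjacent vertices. As $M$ has no triangles, $C$ is a flap. If the new path is $xzy$,
then $Q$ has length at most $3$. Were $Q$ to avoid $c$, it would form with $xcy$ a
short cycle of $M$. This is impossible, because no tile contains both $cx$ and $cy$.
So $Q$ passes through $c$, and $Q=xcy$ since $M$ has no triangles. Again $C$ is a
flap.

This proves (P1). All new edges are private, and the boundary edges that lie on
flaps are exactly those of demand tiles. Since every tile has a boundary edge, (P2)
follows. A flap shares edges with one tile, or with two neighbors of one branch
tile, which gives (P3).

\subsection{The construction for $t\ge5$ and $\Delta=3$}

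Here $p=t+1\ge6$. A branch tile is glued along three pairwise disjoint edges. A leg
tile is glued along two disjoint edges, separated by paths of lengths
$\lfloor(p-2)/2\rfloor$ and $\lceil(p-2)/2\rceil$. The paths between the glued edges
of a tile are its \emph{sides}. The ends of a leg are at distance at least
$3(p-3)/2>p/2$, so Claim~\ref{cl:tiles} applies.

All degrees in $M$ are $2$ or $3$, and the boundary edges form disjoint cycles. The
vertices of degree $2$ cut these cycles into \emph{segments}. Since the sides of leg
tiles have length at least $2$, a segment of length $\ell$ is of one of three kinds.
\begin{itemize}[label=$\circ$]
\item $\ell=1$: a single edge.
\item $\ell=2$: one edge from each of two adjacent tiles.
\item $\ell=3$: a side of length $1$ of a branch tile, with one edge from each of two
neighboring tiles.
\end{itemize}
Legs have three tiles, so two segments of length $3$ are never consecutive.

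At each vertex $w$ of degree $2$, add an edge $ww^*$ to a new vertex, called a
\emph{spoke}. For each segment, with ends $v,w$ and length $\ell$, join $v^*$ to
$w^*$ by a new \emph{outer path} of length $p-2-\ell\ge1$. The segment, its two
spokes and its outer path form a flap of length $p$. The graph $G$ has maximum
degree $3$, and it is planar if $D_0$ is.

Let $C$ be a short cycle that is not in $M$. If $C$ has no spoke, it consists of all
the outer paths along one boundary cycle of $M$. That boundary cycle runs along a
leg at least twice, and each time it contains two segments of length $2$. So
$|C|\ge4(p-4)>p$, a contradiction. Hence $C$ consists of a spoke, $k\ge1$
consecutive outer paths, a second spoke, and a path $Q$ that joins two distinct
vertices of degree $2$ in $M$.

\mycase{1} $k\ge2$. Two consecutive segments have total length at most $5$, so
$|C|\ge2+(2p-9)+|Q|$. For $p\ge7$ this exceeds $p$, since $|Q|\ge1$. For $p=6$ no
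two vertices of degree $2$ in $M$ are adjacent, so $|Q|\ge2$ and $|C|\ge7$. This
case is therefore impossible.

\mycase{2} $k=1$. Let $P$ be the corresponding segment, of length $\ell$. Then
$|Q|\le\ell\le3$. The first and last edges of $Q$ are not spokes, so $Q$ lies in
$M$. If $Q\ne P$, then $P\cup Q$ contains a cycle of length at most $6$. By
Claim~\ref{cl:tiles} this forces $p=6$ and $\ell=3$, with $P\cup Q$ a tile. But no
tile contains a segment of length $3$. So $Q=P$, and $C$ is a flap.

\smallskip
Every edge of $M$ and every spoke thus lies on exactly two short cycles, and the
edges of outer paths are private. This gives (P1) and (P2), and (P3) follows from
the list of segments. The proof of Theorem~\ref{thm:hard} is complete.

%======================================================================
\section{A linear-time algorithm for $\MS{2}{5}$}
\label{sec:five}

In this section we prove Theorem~\ref{thm:five}. Let $G$ have maximum degree at most
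$5$. The short cycles are its triangles. Let $K$ be the union of all core triangles.
Two edges that are adjacent in $\Gamma$ are edges of $K$ with a common end. So, by
(T2) and Lemma~\ref{lem:conflict}, it is enough to prove the following.

\begin{lemma}\label{lem:K}
The graph $K$ has treewidth at most $15$.
\end{lemma}

A \emph{wheel} is a subgraph of $G$ formed by a cycle, its \emph{rim}, and a further
vertex, its \emph{hub}, joined to all vertices of the rim. The rim has length $3$,
$4$ or $5$. Let $U$ be the union of all wheels. We first bound the treewidth of $U$,
and then show that $K$ differs little from a subgraph of $U$.

\subsection{The union of the wheels}

In this subsection $d(S)$ counts edges of $U$. Let $S$ be a union of vertex sets of
wheels. Each vertex of $S$ has at least three neighbors in $S$, and hence at most
two outside $S$. A wheel \emph{crosses} $S$ if it has vertices both in $S$ and
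outside $S$.

\begin{claim}\label{cl:cross}
If a wheel $W$ crosses $S$, then $d(S\cup V(W))\le d(S)+2$. Moreover,
$d(S\cup V(W))\le d(S)$ unless $V(W)\cap S$ consists of exactly two consecutive rim
vertices.
\end{claim}

\begin{proof}
Let $k$ be the length of the rim, let $X=V(W)\setminus S$, and let $m$ be the number
of edges of $W$ with an end in $X$. By~\eqref{eq:boundary}, adding $X$ increases $d$
by at most $\delta=5|X|-2m$.

\mycase{1} The hub is in $S$. Then $|X|\le2$. If $|X|=1$ then $m=3$, and if $|X|=2$
then $m\ge5$. In both cases $\delta\le0$.

\mycase{2} The hub is not in $S$. Let $j<k$ be the number of rim vertices in $X$. If
$j=0$, then $\delta=5-2k<0$. Otherwise at least $j+1$ rim edges have an end in $X$,
so
\[
\delta\;\le\;5(j+1)-2(k+j+1)\;=\;3j+3-2k .
\]
For $j\le k-3$ this is at most $k-6<0$. A rim vertex in $S$ already has the hub as a
neighbor outside $S$, so one of its rim neighbors is in $S$. Thus the only other
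possibility is that $j=k-2$ and the two rim vertices in $S$ are consecutive. Then
$\delta\le k-3\le2$.
\end{proof}

Call $S$ \emph{closed} if every wheel that crosses $S$ meets it in exactly two
consecutive rim vertices. In particular, no such wheel has its hub in $S$.

\begin{claim}\label{cl:four}
If $S$ is closed, then $d(S)$ is divisible by $4$.
\end{claim}

\begin{proof}
Call two vertices \emph{partners} if they form the intersection of $S$ with some
crossing wheel. Let $v\in S$ be an end of an edge of $U$ that leaves $S$. This edge
lies in a crossing wheel $W$, so $v$ has a partner $u$. The other two neighbors of
$v$ in $W$ are the hub $h$ and a rim vertex $r$, both outside $S$. Hence exactly two
edges leave $S$ at $v$, and $v$ has exactly three neighbors in $S$. These three are
its neighbors in a wheel inside $S$, so they induce a connected subgraph.

Suppose that $v$ has a second partner $u'$. The hub of the corresponding wheel is
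$h$ or $r$, and it is adjacent to $u'$. So $uhu'$ or $uhru'$ is a path in $G[N(v)]$.
Together with a $u$--$u'$ path in $G[N(v)\cap S]$, it forms a cycle in $G[N(v)]$.
This cycle is the rim of a crossing wheel with hub $v\in S$, a contradiction.

The vertices at which edges leave $S$ therefore split into pairs of partners, and
each pair accounts for four such edges.
\end{proof}

\begin{claim}\label{cl:U}
The graph $U$ has treewidth at most $15$.
\end{claim}

\begin{proof}
Consider one component of $U$, and start with the vertex set $S$ of one of its
wheels. If the rim has length $k$, then $d(S)\le5(k+1)-4k\le10$. While some wheel
crosses $S$, we add the vertices of one such wheel, keeping $d(S)\le10$ as follows.
If $S$ is not closed, Claim~\ref{cl:cross} provides a wheel that does not increase
$d(S)$. If $S$ is closed, then $d(S)\le8$ by Claim~\ref{cl:four}, and any crossing
wheel will do by Claim~\ref{cl:cross}. The process ends with the whole component.
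Now apply (T1) with $a=6$ and $b=10$.
\end{proof}

\subsection{Core triangles outside the wheels}

Call a core triangle \emph{loose} if it is not a subgraph of any wheel. For a vertex
$a$, let $L_a=G[N(a)]$. The triangles at $a$ correspond to the edges of $L_a$, and
the number of triangles containing $ax$ is the degree of $x$ in $L_a$.

Let $T=abc$ be loose. Then $bc$ lies on no cycle of $L_a$, and both $b$ and $c$ have
degree at least $2$ in $L_a$. So in $L_a-bc$ the vertices $b$ and $c$ lie in
different components, each with at least two vertices. We call them the two
\emph{parts} at $a$. Since $L_a$ has at most five vertices, one part has exactly two
vertices and the other has at most three.

Call an edge of $T$ \emph{thin} if it lies on exactly one other triangle and that
triangle is free. If $\{c,w\}$ is a part at $a$, then $aw$ is private and $ac$ is
thin. So every vertex of $T$ is an end of a thin edge of $T$, and $T$ has at least
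two thin edges. Choose two of them. Their common end is the \emph{tip} of $T$, and
the third edge is the \emph{base} of $T$.

\begin{claim}\label{cl:tip}
The tip of a loose triangle lies on no other core triangle.
\end{claim}

\begin{proof}
Let $T=abc$ have tip $c$, and let $acw$ and $bcu$ be the free triangles on its thin
edges. In $L_c$ the vertices $a$ and $b$ have degree $2$, and $ab$ lies on no cycle.
So $wabu$ is an induced path in $L_c$. A fifth vertex $z$ of $L_c$, if there is one,
is adjacent to neither $a$ nor $b$, and to at most one of $w$ and $u$. A triangle
containing $c$ and $z$ therefore has the private edge $cz$. The only other triangles
at $c$ are $T$, $acw$ and $bcu$.
\end{proof}

\begin{claim}\label{cl:base}
If the base $ab$ of a loose triangle is not an edge of $U$, then the component of $K$
containing $ab$ has treewidth $2$.
\end{claim}

\begin{proof}
Let $c$ be the tip. Suppose that some core triangle $axy$ avoids $b$. It also avoids
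$c$, by Claim~\ref{cl:tip}. The two parts at $a$ miss at most one vertex of $L_a$,
so $xy$ lies in one of them. That part has three vertices, and it is a triangle
because $x$ and $y$ have degree at least $2$ in $L_a$. It cannot be $\{c,x,y\}$,
since $c$ has degree $2$ in $L_a$. So $a,b,x,y$ form a $K_4$. This is a wheel
containing $ab$, contrary to the assumption.

By symmetry, every core triangle at $a$ or $b$ contains $ab$, and hence is loose. If
there is only one such triangle, it is the whole component. If there are several,
then by Claim~\ref{cl:tip} their tips are their third vertices, and these lie on no
further core triangles. Either way, the component consists of triangles on the edge
$ab$.
\end{proof}

We can now prove Lemma~\ref{lem:K}. Consider a component of $K$ to which
Claim~\ref{cl:base} does not apply, and delete the tips of its loose triangles. By
Claim~\ref{cl:tip}, what remains consists of the bases and of the core triangles
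that are not loose. So it is a subgraph of $U$, and it has treewidth at most $15$ by
Claim~\ref{cl:U}. Each tip is adjacent in $K$ only to the two ends of its base, so it
can be put back using a new bag of size three. This proves Lemma~\ref{lem:K}, and
with it Theorem~\ref{thm:five}.

%======================================================================
\section{A linear-time algorithm for $\MS{t}{3}$ with $t\in\{3,4\}$}
\label{sec:cubic}

In this section we prove Theorem~\ref{thm:cubic}, again by bounding the treewidth of
$\Gamma$. Let $G$ have maximum degree at most $3$. Short cycles have length at most
$5$, so two short cycles that share a path of four edges are equal. Deleting the
edges that lie on no short cycle does not change $\Gamma$, so we assume that every
edge lies on a short cycle.

Call a vertex set $S$ \emph{rigid} if $|S|\ge6$, the graph $G[S]$ is connected, and
$d(S\cup X)>d(S)$ for every nonempty set $X$ of at most $15$ vertices outside $S$
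such that $G[S\cup X]$ is connected. The main step is to show that conflicts do not
lead out of a rigid set.

\begin{lemma}\label{lem:rigid}
Let $S$ be rigid and let $P_0\subseteq G[S]$ be a core cycle. Let $R$ be a short cycle
that contains an edge of $P_0$ and an edge of a core cycle $P$. Then
$P\subseteq G[S]$.
\end{lemma}

\subsection{Extensions of a rigid set}

Fix a rigid set $S$. An \emph{extension} is a graph $H$ obtained from $G[S]$ by adding
at most five short cycles one after another, each sharing an edge with the graph
built so far. None of the arguments below adds more than five cycles. The
\emph{surplus} of $H$ is
\[
\sigma(H)\;=\;3\,|V(H)\setminus S|\;-\;2\,|E(H)\setminus E(G[S])| .
\]
If $H\ne G[S]$, then $X=V(H)\setminus S$ has between $1$ and $15$ vertices. By
\eqref{eq:boundary} and rigidity, $\sigma(H)\ge d(S\cup X)-d(S)\ge1$. If
$\sigma(H)=1$, then all vertices of $X$ have degree $3$ in $G$.

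Let $C\not\subseteq H$ be a short cycle with $k\ge1$ edges in $H$. Its other edges form
one or more \emph{ears}: paths whose ends are in $H$ and whose edges and inner
vertices are not. An ear of length $\ell$ changes the surplus by $\ell-3$. This gives
the first of the following rules, and the second follows from it.
\begin{enumerate}[label=(E\arabic*)]
\item $\sigma(H\cup C)\le\sigma(H)+2-k$, with equality only if $C$ has length $5$ and
adds a single ear.
\item Suppose that $\sigma(H)=1$. A short cycle with at least three edges in $H$ is
contained in $H$. A short cycle with two edges in $H$ adds a single ear of length
$3$, and the surplus remains $1$.
\end{enumerate}

An \emph{exit} is a short cycle that has an edge in $G[S]$ but is not contained in
$G[S]$. Since $\sigma(G[S])=0$, rule (E1) shows that every exit has the form
\[
R=uvxyz,\qquad u,v\in S,\quad x,y,z\notin S .
\]
We keep this notation and write $H_0=G[S]\cup R$. Then $\sigma(H_0)=1$. So $x$, $y$ and
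$z$ have degree $3$ in $G$, and degree $2$ in $H_0$. We denote their third edges by
$xx'$, $yy'$ and $zz'$. (For $t=3$ there are no exits, and
Claims~\ref{cl:second}--\ref{cl:far} are immediate.)

\begin{claim}\label{cl:second}
Suppose that the edge $uv$ of an exit $R$ lies on a cycle of $G[S]$, and let $v'$ be
the neighbor of $v$ in $S$ other than $u$. Then each short cycle $Q\ne R$ through $vx$
is an exit $v'vxx'b$ with $x',b\notin V(H_0)$.
\end{claim}

\begin{proof}
A cycle of $H_0$ through $vx$ contains the path $vxyzu$, so $Q\not\subseteq H_0$. Besides
$vx$, the cycle $Q$ contains $vu$ or $vv'$. By (E2) it adds an ear of length $3$ from
$x$ to $u$ or to $v'$. But $u$ already has degree $3$ in $H_0$.
\end{proof}

\begin{claim}\label{cl:near}
A core cycle that shares an edge with a cycle of $G[S]$ is contained in $G[S]$.
\end{claim}

\begin{proof}
Otherwise the core cycle is an exit $R=uvxyz$ to which Claim~\ref{cl:second} applies.
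The edges $vx$ and $uz$ are not private. So there are exits $v'vxx'b$ and $u'uzz'b'$,
where $u'$ is the other neighbor of $u$ in $S$. Add them to $H_0$ in this order. The
first does not contain $zz'$, so by (E2) each adds an ear of length $3$. The resulting
graph $H_1$ has surplus $1$, and $x',b,z',b'$ are four distinct new vertices of degree
$2$ in $H_1$.

All edges at $x$ and $z$ are in $H_1$. By (E2), a short cycle through both $xy$ and
$yz$ is therefore contained in $H_1$. It must be closed by an edge of $H_1$ between
$\{v,x'\}$ and $\{u,z'\}$. The only such edge is $uv$, so this cycle is $R$.

Now take short cycles $Q\ne R$ through $xy$ and $Q'\ne R$ through $yz$. By the previous
paragraph both contain $yy'$, which is not in $H_1$. The cycle $Q$ also contains $xv$
or $xx'$, so it adds an ear of length $3$ from $y$ to $v$ or to $x'$. As $v$ has degree
$3$ in $H_1$, this ear is $yy'mx'$ for some new vertex $m$. The graph $H_2=H_1\cup Q$
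has surplus $1$.

The cycle $Q'$ has three edges in $H_2$, namely $y'y$, $yz$ and another edge at $z$. So
$Q'\subseteq H_2$. Since $y'$ and $m$ have degree $2$ in $H_2$, it contains the path
$zyy'mx'$, and hence the edge $x'z$. But the neighbors of $x'$ are $x$, $b$ and $m$, a
contradiction.
\end{proof}

\begin{claim}\label{cl:private}
If the edge $uv$ of an exit $R$ lies on a core cycle $P_0\subseteq G[S]$, then $vx$ and
$uz$ are private.
\end{claim}

\begin{proof}
Call an edge of $P_0$ \emph{open} if it lies on an exit. Each end of an open edge has a
neighbor outside $S$, so its only edges in $G[S]$ are those of $P_0$. If $vx$ or $uz$ is
not private, then two consecutive edges of $P_0$ are open, by Claim~\ref{cl:second}.

Let $w_0w_1w_2w_3w_4$ be a walk along $P_0$ in which $w_1w_2$ and $w_2w_3$ are open. A
short cycle of $G[S]$ through $w_3w_4$ has to follow this entire walk, so it equals
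$P_0$. As $P_0$ is a core cycle, $w_3w_4$ lies on a second short cycle, which must then
be an exit. So $w_3w_4$ is open too.

Repeating this, we find that all edges of $P_0$ are open. Then $P_0$ is a component of
$G[S]$. This is impossible, because $G[S]$ is connected and has at least six vertices.
\end{proof}

\begin{claim}\label{cl:far}
If the edges $vx$ and $uz$ of an exit $R$ are private, then no core cycle contains $xy$
or $yz$.
\end{claim}

\begin{proof}
A short cycle other than $R$ contains both $x'x$ and $xy$ if it passes through $x$, and
both $z'z$ and $zy$ if it passes through $z$. So every short cycle other than $R$ that
meets $\{x,y,z\}$ is of one of three types, according to the walk that it contains:
\[
\text{type I: } x'xyy',\qquad
\text{type II: } x'xyzz',\qquad
\text{type III: } z'zyy'.
\]
There is at most one cycle of type II. We establish two further restrictions.

\smallskip\noindent
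(a) \emph{The three types do not all occur.}
Suppose that they do. By (E2), the cycle of type II adds to $H_0$ the ear $xx'z'z$. A
cycle of type I then has the edges $x'x$ and $xy$ in the current graph, but not $yy'$,
so it adds an ear $yy'mx'$. The surplus is still $1$. A cycle of type III now has
three edges in the current graph, so it is contained in it. As $y'$ and $m$ have
degree $2$ there, it contains the path $z'zyy'mx'$ on six vertices. This is too long.

\smallskip\noindent
(b) \emph{There is at most one cycle of type I.}
Suppose that $P_1\ne P_2$ are of type I, and let $H=H_0\cup P_1\cup P_2$. We first check
that $\sigma(H)=1$. By (E1), $H_0\cup P_1$ has surplus $1$ or $2$, and $P_2$ has at
least three edges in it. If the surplus is $1$, then $H=H_0\cup P_1$ by (E2). If it is
$2$, then $P_1$ adds a single ear of length $4$, and the only short cycle of
$H_0\cup P_1$ through $xx'$ is $P_1$. So $P_2\not\subseteq H_0\cup P_1$, and (E1) gives
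$\sigma(H)=1$.

The cycles $P_1$ and $P_2$ complete the path $x'xyy'$ by two different paths of length
at most $2$ from $y'$ to $x'$. Such paths are edge-disjoint, so $y'$ has degree $3$ in
$H$. The edge $zz'$ lies on some short cycle $Q$, of type II or III. In type II, $Q$
contains $zy$, $yx$ and $xx'$. In type III, it contains $zy$, $yy'$ and another edge at
$y'$. Either way $Q$ has three edges in $H$, so $Q\subseteq H$. Then $zz'$ lies on $P_1$ or
$P_2$. That cycle contains $zy$ as well as $yx$ and $yy'$, which is impossible.

\smallskip
Now suppose that a core cycle $P$ contains $xy$; the case of $yz$ is symmetric. Since $R$
is free, $P\ne R$, so $P$ is of type I or II. If $P$ is of type II, then a second short
cycle through $xx'$ is of type I, and a second one through $zz'$ is of type III. If $P$
is of type I, then by (b) a second short cycle through $xx'$ is of type II, and a second
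one through $yy'$ is of type III. Both cases contradict (a).
\end{proof}

We are ready to prove Lemma~\ref{lem:rigid}. If $R\subseteq G[S]$, then
Claim~\ref{cl:near} applies to $P$. Otherwise $R$ is an exit $uvxyz$ with $uv$ on $P_0$.
By Claims~\ref{cl:private} and~\ref{cl:far}, the only edge of $R$ that can lie on a core
cycle is $uv$. So $P$ shares $uv$ with $P_0$, and Claim~\ref{cl:near} applies again.

\subsection{The treewidth of the conflict graph}

Let $\Gamma'$ be a component of $\Gamma$, and let $P_0$ be a core cycle through an edge of
$G$ that belongs to $\Gamma'$. If the component of $G$ containing $P_0$ has at most five
vertices, then $\Gamma'$ has bounded size. Otherwise, choose a set $S_0\supseteq V(P_0)$
of six vertices such that $G[S_0]$ is connected. This graph contains a cycle, so it has at
least six edges, and $d(S_0)\le18-12=6$.

As long as the current set is not rigid, add to it a set $X$ that violates the definition
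of rigidity. Each step adds at most $15$ vertices, preserves connectivity, and does not
increase $d$. We end with a rigid set $S$. By (T1), $G[S]$ has treewidth at most $20$.

By Lemma~\ref{lem:rigid} and induction along paths of $\Gamma'$, every vertex of $\Gamma'$
is an edge of a core cycle contained in $G[S]$. An exit has only one edge in $G[S]$, so a
short cycle through two vertices of $\Gamma'$ lies in $G[S]$. On a cycle of length at most
$5$, any two edges share an end or have adjacent ends. Hence (T2), applied to $G[S]$,
bounds the treewidth of $\Gamma'$ by an absolute constant. Theorem~\ref{thm:cubic} now
follows from Lemma~\ref{lem:conflict}.

%======================================================================
\begin{thebibliography}{99}

\bibitem{AK}
P.~Alimonti and V.~Kann.
Some APX-completeness results for cubic graphs.
\emph{Theoretical Computer Science} 237:123--134, 2000.

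\bibitem{Bod}
H.~L. Bodlaender.
A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM Journal on Computing} 25:1305--1317, 1996.

\bibitem{BH}
U.~Brandes and D.~Handke.
NP-completeness results for minimum planar spanners.
\emph{Discrete Mathematics and Theoretical Computer Science} 3:1--10, 1998.

\bibitem{Cai}
L.~Cai.
NP-completeness of minimum spanner problems.
\emph{Discrete Applied Mathematics} 48:187--194, 1994.

\bibitem{CC}
L.~Cai and D.~G. Corneil.
Tree spanners.
\emph{SIAM Journal on Discrete Mathematics} 8:359--387, 1995.

\bibitem{CK}
L.~Cai and M.~Keil.
Spanners in graphs of bounded degree.
\emph{Networks} 24:233--249, 1994.

\bibitem{CLSTW}
T.-C. Chan, P.-T. Lin, Y.-S. Shih, M.-T. Tsai and T.-A. Wu.
Detecting tree 3-spanners is NP-complete.
arXiv:2612.37827, 2026.

\bibitem{DMSST}
K.~Dehaleesan, L.~Morelle, K.~Simonov, F.~Soheil and T.~Turek.
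Approximating minimum spanners in unit disk graphs and beyond.
arXiv:2612.12884, 2026.

\bibitem{DKR}
M.~Dinitz, G.~Kortsarz and R.~Raz.
Label cover instances with large girth and the hardness of approximating basic
$k$-spanner.
\emph{ACM Transactions on Algorithms} 12(2), 2016.

\bibitem{DFG}
F.~F. Dragan, F.~V. Fomin and P.~A. Golovach.
Approximation of minimum weight spanners for sparse graphs.
\emph{Theoretical Computer Science} 412:846--852, 2011.

\bibitem{FGL}
F.~V. Fomin, P.~A. Golovach and E.~J. van Leeuwen.
Spanners of bounded degree graphs.
\emph{Information Processing Letters} 111:142--144, 2011.

\bibitem{GMW22}
R.~G\'omez, F.~K. Miyazawa and Y.~Wakabayashi.
Minimum $t$-spanners on subcubic graphs.
In \emph{Proceedings of WALCOM 2022}, Lecture Notes in Computer Science, Springer, 2022.

\bibitem{GMW23}
R.~G\'omez, F.~K. Miyazawa and Y.~Wakabayashi.
Improved NP-hardness results for the minimum $t$-spanner problem on bounded-degree
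graphs.
\emph{Theoretical Computer Science} 947, 2023.

\bibitem{KYK}
T.~Kikuno, N.~Yoshida and Y.~Kakuda.
The NP-completeness of the dominating set problem in cubic planar graphs.
\emph{Transactions of the IECE of Japan} E63:443--444, 1980.

\bibitem{Kob}
Y.~Kobayashi.
NP-hardness and fixed-parameter tractability of the minimum spanner problem.
\emph{Theoretical Computer Science} 746:88--97, 2018.

\bibitem{Kor}
G.~Kortsarz.
On the hardness of approximating spanners.
\emph{Algorithmica} 30:432--450, 2001.

\bibitem{KP}
G.~Kortsarz and D.~Peleg.
Generating sparse 2-spanners.
\emph{Journal of Algorithms} 17:222--236, 1994.

\bibitem{Moh}
B.~Mohar.
Face covers and the genus problem for apex graphs.
\emph{Journal of Combinatorial Theory, Series B} 82:102--117, 2001.

\bibitem{PS}
D.~Peleg and A.~A. Sch\"affer.
Graph spanners.
\emph{Journal of Graph Theory} 13:99--116, 1989.

\bibitem{PU}
D.~Peleg and J.~D. Ullman.
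An optimal synchronizer for the hypercube.
\emph{SIAM Journal on Computing} 18:740--747, 1989.

\end{thebibliography}

\end{document}
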